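\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}{Example}
\newtheorem{conv}{Convention}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ret}{Ret}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}
\title{Classification of the finite groups whose homogeneous involutive solutions of the Yang-Baxter equation are multipermutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use left braces to study the retraction of finite involutive non-degenerate solutions of the Yang-Baxter equation on which a group $N$ acts transitively by automorphisms. We prove that all these solutions are multipermutation if and only if the Sylow subgroups of $N$ are Dedekind groups and every non-cyclic subgroup of $N$ of prime-power order is normal. For every other finite group we construct an irretractable solution. As an application, we solve the retraction problem for Rump's translation-invariant cycle sets. We also show that Gateva-Ivanova's retraction conjecture fails for solutions with a transitive automorphism group.
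\end{abstract}

\begin{keyword}
set-theoretic solution \sep Yang-Baxter equation \sep cycle set \sep brace \sep retraction
\MSC[2020] 16T25 \sep 20N02 \sep 20B25 \sep 20D20
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Let $X$ be a non-empty set and $r$ a map from $X\times X$ to itself. The pair $(X,r)$ is a \emph{set-theoretic solution of the Yang-Baxter equation} if
$$(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).$$
The study of these objects was proposed by Drinfel'd \cite{Dr}. A solution is \emph{involutive} if $r^2$ is the identity. It is \emph{non-degenerate} if the first component of $r(x,y)$ is a bijective function of $y$ and the second one is a bijective function of $x$. The algebraic theory of the solutions with both properties goes back to Gateva-Ivanova and Van den Bergh \cite{GV} and to Etingof, Schedler and Soloviev \cite{ESS}. Rump later translated it into the languages of cycle sets and braces \cite{Ru05,Ru07}.

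In \cite{ESS} every such solution was given a canonical quotient, its \emph{retraction}. The solutions that shrink to a point after finitely many retractions are called \emph{multipermutation}, and recognising them is one of the basic problems of the theory. Gateva-Ivanova \cite{GI} conjectured that all the finite square-free solutions are multipermutation. Ced\'o, Jespers and Okni\'nski \cite{CJO10} confirmed this when the permutation group is abelian. Vendramin \cite{Ve} then found a counterexample, and a family of counterexamples was given in \cite{BCJO}. Among the later positive results is the theorem of Ced\'o and Okni\'nski \cite{CO23} that an indecomposable solution is multipermutation if its size is a product of distinct primes.

In \cite{Ru16} Rump asked what happens in the presence of an abelian group structure, and he considered the retraction problem for two classes of cycle sets. The first one consists of the \emph{translation-invariant} cycle sets, which are the square-free ones with a regular abelian group of automorphisms. The second one consists of the \emph{quasi-linear} cycle sets. Dietzel \cite{Di} recently solved the problem for the second class, and pointed out that his paper does not address the first one.

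In this paper we solve the problem for translation-invariant cycle sets, and we determine exactly which groups can take the place of the abelian one. We call a cycle set \emph{$N$-homogeneous} if the group $N$ acts on it transitively by automorphisms. We do not ask that the action be regular or that the cycle set be square-free. Our main result (Theorem \ref{main}) states that all the finite $N$-homogeneous cycle sets are multipermutation if and only if the Sylow subgroups of $N$ are Dedekind groups and the non-cyclic subgroups of $N$ of prime-power order are normal.

In the first part we use the permutation brace to reduce the question to a single prime. This reduction combines the cabling of Lebed, Ram\'irez and Vendramin \cite{LRV} with an observation of Ced\'o and Okni\'nski \cite{CO23}, two tools that are also used in \cite{Di}. We then prove retractability by two different arguments, according to whether the relevant Sylow subgroup of $N$ is cyclic or not. In the second part we construct irretractable homogeneous cycle sets for all the remaining groups. These constructions follow the two-coordinate pattern of the examples in \cite{BCJO,CO21}, arranged so that a prescribed group acts transitively. The last section contains the applications.

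\section{Cycle sets: basic definitions and results}

All the sets and groups in this paper are finite, and permutations act on the left.

\begin{defin}[\cite{Ru05}]
A \emph{cycle set} is a non-empty set $X$ with a binary operation $\cdot$ such that the maps $\sigma_x\colon y\mapsto x\cdot y$ are bijective and
\begin{equation}\label{cyc}
\sigma_{x\cdot y}\,\sigma_x=\sigma_{y\cdot x}\,\sigma_y
\end{equation}
for all $x,y\in X$. It is \emph{square-free} if $x\cdot x=x$ for all $x\in X$.
\end{defin}

By \cite{Ru05}, the formula $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$ gives a bijection between the finite cycle sets and the finite involutive non-degenerate solutions. It respects automorphisms and retractions, so from now on we only speak of cycle sets.

The relation $\sigma_x=\sigma_y$ is a congruence of $X$, and the quotient is a cycle set $\Ret(X)$, the \emph{retraction} of $X$ (see \cite{ESS,Ru05}). We say that $X$ is \emph{irretractable} if the maps $\sigma_x$ are pairwise distinct, and \emph{retractable} otherwise. We say that $X$ is \emph{multipermutation} if $|\Ret^n(X)|=1$ for some $n\geq0$. An irretractable cycle set with more than one element is therefore not multipermutation.

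\begin{defin}
Let $N$ be a group. A cycle set $X$ is \emph{$N$-homogeneous} if it is equipped with a transitive action of $N$ by automorphisms. The action need not be faithful.
\end{defin}

If $X$ is $N$-homogeneous, then $n\sigma_xn^{-1}=\sigma_{n(x)}$ for all $n\in N$ and $x\in X$. Hence $\Ret(X)$ is again $N$-homogeneous, and its size divides $|X|$.

\begin{lemma}\label{induce}
Let $H$ be a subgroup of $N$, and let $Y$ be an irretractable $H$-homogeneous cycle set with $|Y|>1$. Then there is an irretractable $N$-homogeneous cycle set $X$ with $|X|>1$, which is square-free if $Y$ is.
\end{lemma}

\begin{proof}
The induced $N$-set $X=N\times_HY$ is a disjoint union of copies of $Y$. Keep the operation of $Y$ inside each copy, and put $x\cdot y=y$ if $x$ and $y$ lie in different copies. In the latter case $\sigma_x$ and $\sigma_y$ have disjoint supports, so \eqref{cyc} holds, and $X$ is $N$-homogeneous. The left multiplications of $Y$ are conjugate and pairwise distinct, so none of them is the identity. It follows that $X$ is irretractable.
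\end{proof}

A group is \emph{Dedekind} if all its subgroups are normal, and it is a \emph{Z-group} if all its Sylow subgroups are cyclic. We use the following standard facts (see \cite{DM,Ro}).
\begin{itemize}
\item In a transitive group of $p$-power degree, the Sylow $p$-subgroups are transitive.
\item A primitive group with a non-trivial normal $p$-subgroup has degree $p^e$ for some $e$, and it embeds in $\mathrm{AGL}_e(p)$.
\item A non-cyclic Dedekind $p$-group with only one subgroup of order $p$ is the quaternion group $Q_8$.
\item Every Z-group is solvable.
\end{itemize}

\section{Left braces: reduction to a single prime}

A \emph{left brace} \cite{Ru07,CJO14} is a set $G$ with an abelian group operation $+$ and a group operation $\circ$ such that $g\circ(h+k)+g=g\circ h+g\circ k$. The maps $\lambda_g(h)=g\circ h-g$ define an action of $(G,\circ)$ on $(G,+)$ by automorphisms.

Let $X$ be a cycle set, put $e_x=\sigma_x^{-1}$, and let $\mathcal G(X)$ be the subgroup of $\Sym(X)$ generated by the $e_x$. We need the following well-known result.

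\begin{prop}[\cite{ESS,Ru07,CJO14}]\label{brace}
The group $\mathcal G(X)$ is solvable. It is the multiplicative group of a left brace whose additive group is generated by the elements $e_x$, and $\lambda_g(e_x)=e_{g(x)}$ for all $g\in\mathcal G(X)$ and $x\in X$.
\end{prop}

In particular $g+e_x=g\circ e_{g^{-1}(x)}$. Conjugation by an automorphism of $X$ preserves this formula, and so it is an automorphism of the left brace $\mathcal G(X)$.

Most of the work will be done in the following setting.

\begin{conv}\label{conv}
We denote by $p$ a prime and by $(X,\star)$ an $N$-homogeneous cycle set, with left multiplications $\pi_x$. We denote by $P$ a $p$-subgroup of $\Sym(X)$ that contains all the $\pi_x$ and is normalised by $N$. Finally, $M$ is a non-trivial normal subgroup of $P$ that is normalised by $N$. A \emph{retracting pair} is a pair of distinct elements $x,y$ of the same $M$-orbit such that $\pi_x=\pi_y$.
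\end{conv}

Here $N$ permutes the $M$-orbits transitively, so none of them is a single point. The same holds for the $P$-orbits.

\begin{lemma}\label{reduce}
Let $(X,\cdot)$ be an $N$-homogeneous cycle set with $\mathcal G(X)\neq1$. Then there are $p$, $\star$, $P$ and $M$ as in Convention \ref{conv}, for the same action of $N$, such that $\sigma_x=\sigma_y$ for every retracting pair $x,y$.
\end{lemma}

\begin{proof}
Put $G=\mathcal G(X)$, and let $M$ be minimal among the non-trivial normal subgroups of $G$ that are normalised by $N$. Since $G$ is solvable, $M$ is a $p$-group for some prime $p$. Write $(G,+)=P\oplus P'$, where $P$ is the $p$-primary component and $P'$ is its complement. Both summands are invariant under the maps $\lambda_g$ and under conjugation by $N$. Hence $P$ is a Sylow $p$-subgroup of $(G,\circ)$ normalised by $N$, and it contains $M$.

Write $e_x=f_x+f'_x$ with $f_x\in P$ and $f'_x\in P'$. For $g\in G$ and $n\in N$ we have
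$$\lambda_g(f_x)=f_{g(x)},\qquad \lambda_g(f'_x)=f'_{g(x)},\qquad nf_xn^{-1}=f_{n(x)}.$$
Put $\pi_x=f_x^{-1}$ and $x\star y=\pi_x(y)$; this is a cabling in the sense of \cite{LRV}. The element $f_x\circ f_{x\star y}=f_x+f_y$ is symmetric in $x$ and $y$. Therefore $(X,\star)$ is a cycle set, and it is $N$-homogeneous.

The next step is the observation of \cite{CO23}. If $m\in M$ and $b\in P'$, then $m\circ b=b\circ m'$ for some $m'\in M$, that is, $m+\lambda_m(b)=b+\lambda_b(m')$. Comparing the components in $P'$, we obtain $\lambda_m(b)=b$. Thus $f'_x$ depends only on the $M$-orbit of $x$, and $e_x=e_y$ for every retracting pair $x,y$.
\end{proof}

\section{Retraction of homogeneous cycle sets}

In this section we keep Convention \ref{conv} and we find a retracting pair in two situations. If $O$ is a $P$-orbit, its stabiliser $N_O$ is transitive on $O$. We write $N_O^O$ for the permutation group that it induces there.

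We start with the case in which $N_O^O$ has cyclic Sylow $p$-subgroups. This property does not depend on $O$. Since $|O|$ is a power of $p$, it implies that for every $P$-orbit $O$ we can choose $u_O\in N_O$ acting on $O$ as a single cycle.

Call an equivalence relation on $X$ \emph{admissible} if it is invariant under $P$ and $N$ and each of its classes lies in a $P$-orbit. The classes of such a relation all have the same size, and the ones inside $O$ are the orbits of a subgroup of $\langle u_O\rangle$. So the admissible relations form a chain.

\begin{lemma}\label{chain}
Suppose that $N_O^O$ has cyclic Sylow $p$-subgroups. Let $\sim$ and $\approx$ be consecutive admissible relations, with $\approx$ the finer one. Then every $\sim$-class consists of exactly $p$ classes of $\approx$.
\end{lemma}

\begin{proof}
We may replace $N$ by its image in $\Sym(X)$. Put $\Gamma=PN$ and let $B$ be a $\sim$-class. The stabiliser $\Gamma_B$ acts primitively on the set of the $\approx$-classes in $B$, and its normal subgroup $P_B$ is transitive on this set. So the set has size $p^e$ for some $e\geq1$, and the induced group embeds in $\mathrm{AGL}_e(p)\leq\mathrm{GL}_{e+1}(p)$.

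A suitable power of $u_O$, where $O\supseteq B$, lies in $N_B$ and induces a cycle of length $p^e$. A unipotent matrix of size $e+1$ can have order $p^e$ only if $p^{e-1}\leq e$. Hence $e=1$ or $p^e=4$.

Suppose that $p^e=4$. Then the image of $\Gamma_B$ in $\Sym(4)$ has order divisible by $3$. Since $|\Gamma_B:N_B|=|\Gamma:N|$ is a power of $2$, so does the image of $N_B$. The latter also contains a $4$-cycle, so it is $\Sym(4)$. But it is a section of $N_O^O$, whose Sylow $2$-subgroups are cyclic, a contradiction.
\end{proof}

\begin{prop}\label{cyclic}
If $N_O^O$ has cyclic Sylow $p$-subgroups, then there is a retracting pair.
\end{prop}

\begin{proof}
Let $\sim$ and $\approx$ be as in Lemma \ref{chain}. We prove the following claim.

\smallskip
\noindent\emph{Suppose that the permutation induced by $\pi_x$ on $X/{\sim}$ depends only on the $\sim$-class of $x$. Then the permutation induced by $\pi_x$ on $X/{\approx}$ also depends only on the $\sim$-class of $x$.}
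\smallskip

The claim implies the statement. Indeed, its hypothesis holds for the partition into $P$-orbits, and its conclusion gives the hypothesis for $\approx$. Going down the chain, we find that $\pi_x$ is constant on the classes of the admissible relation with classes of size $p$. The $M$-orbits also form an admissible relation, which is not the equality, so they are unions of these classes.

\smallskip
\emph{Step 1: functions on an orbit.} Let $O$ be a $P$-orbit and $u=u_O$. For a function $v\colon O\to\F_p$ put $\Delta v=v\circ u-v$, and let $F_k(O)=\ker\Delta^k$. For $0\leq k\leq|O|$ this space has dimension $k$, and these are the only $u$-invariant spaces of functions on $O$. The permutations induced on $O$ by $P$ and $u$ generate a $p$-group, which stabilises a complete flag and acts trivially on its factors. This flag must be formed by the $F_k(O)$. Hence
\begin{equation}\label{flag}
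v\circ g-v\in F_{k-1}(O)\qquad\text{for all }k\geq1,\ v\in F_k(O),\ g\in P.
\end{equation}

Let $q$ be the number of $\sim$-classes in $O$. Since $q$ is a power of $p$, we have $\Delta^qv=v\circ u^q-v$. So $F_q(O)$ consists of the functions that are constant on the $\sim$-classes, which we call \emph{class functions}. In the same way, $F_{pq}(O)$ consists of the functions that are constant on the $\approx$-classes.

Choose $t\colon X\to\F_p$ whose restriction to each $P$-orbit $O$ lies in $F_{q+1}(O)\setminus F_q(O)$. Then $t$ is constant on the $\approx$-classes. On $O$ the function $t\circ u^q-t$ is a non-zero constant, so $t$ separates the $p$ classes of $\approx$ inside each $\sim$-class. By \eqref{flag}, $t\circ g-t$ is a class function for every $g\in P$.

Let $J$ and $J'$ be the kernels of the actions of $P$ on $X/{\sim}$ and on $X/{\approx}$. For $y\in X$ and $\gamma\in J$ put $s_y(\gamma)=t(\gamma(y))-t(y)$. This value depends on $y$ only through its $\sim$-class, and therefore $s_y\colon J\to\F_p$ is a homomorphism. The intersection of the kernels of the $s_y$ is $J'$. Thus $J/J'$ is a vector space over $\F_p$, and the $s_y$ span its dual.

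\smallskip
\emph{Step 2: an invariant space of functions.} Choose a point $x_B$ in each $\sim$-class $B$. By hypothesis, for $x\in B$ we can write $\pi_x=\pi_{x_B}\gamma_x$ with $\gamma_x\in J$. We must show that every $\gamma_x$ lies in $J'$. Suppose that this is false.

Put $J_0=J$ and $J_{i+1}=[J_i,P]J'$. These subgroups are normalised by $P$ and $N$, and they descend to $J'$. So there is an $i$ such that all the $\gamma_x$ lie in $J_i$, but not all of them lie in $J_{i+1}$. Let $\mathcal V$ be the space of the functions
$$x\longmapsto\varphi(\gamma_x)+c(x),$$
where $c$ is a class function on $X$ and $\varphi\colon J_i\to\F_p$ is a homomorphism vanishing on $J_{i+1}$. Since $\gamma_{x_B}=1$, some element of $\mathcal V$ is not a class function.

For $n\in N$ and $x\in B$, the equality $\pi_{n(x)}=n\pi_xn^{-1}$ gives $\gamma_{n(x)}=\gamma_{n(x_B)}\,n\gamma_xn^{-1}$. Hence $\mathcal V$ is $N$-invariant. Its restriction to a $P$-orbit $O$ is therefore $u_O$-invariant, and its dimension does not depend on $O$. So there is $m>q$ such that
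\begin{equation}\label{V}
\mathcal V|_O=F_m(O)\qquad\text{for every $P$-orbit }O.
\end{equation}

\smallskip
\emph{Step 3: the cycle set identity.} The $\sim$-classes of $x\star y$ and $y\star x$ depend only on those of $x$ and $y$, and $J_i/J_{i+1}$ is central in $P/J_{i+1}$. Reading $\pi_{x\star y}\pi_x=\pi_{y\star x}\pi_y$ modulo $J_{i+1}$, we see that the coset of $\gamma_{x\star y}\gamma_x\gamma_{y\star x}^{-1}\gamma_y^{-1}$ depends only on the $\sim$-classes of $x$ and $y$. Consequently, for every $v\in\mathcal V$, the same is true of
\begin{equation}\label{sym}
v(x\star y)+v(x)-v(y\star x)-v(y).
\end{equation}

Fix $y\in X$. By \eqref{V} we can choose $v\in\mathcal V$ that agrees with $t$ on the $P$-orbit of $y$. Let $x$ run through a $P$-orbit $O$. By \eqref{flag} and \eqref{V}, the function $x\mapsto v(y\star x)-v(x)$ lies in $F_{m-1}(O)$. The class functions also lie in $F_{m-1}(O)$, because $m>q$. So \eqref{sym} shows that $x\mapsto t(x\star y)$ lies in $F_{m-1}(O)$. On the other hand, for $x\in B$ we have
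$$t(x\star y)=t(\pi_{x_B}\gamma_x(y))=s_y(\gamma_x)+t(\pi_{x_B}(y)),$$
since $t\circ\pi_{x_B}-t$ takes the same value at $y$ and at $\gamma_x(y)$. The last summand is a class function of $x$. Hence $x\mapsto s_y(\gamma_x)$ lies in $F_{m-1}(O)$ for every $y\in X$.

By Step 1, every $\varphi$ in the definition of $\mathcal V$ is the restriction of a linear combination of the $s_y$. It follows that $\mathcal V|_O\subseteq F_{m-1}(O)$, which contradicts \eqref{V}.
\end{proof}

We now turn to non-cyclic Sylow subgroups. The first lemma produces a permutation along whose cycles we will retract.

\begin{lemma}\label{zeta}
Let $U$ be a Sylow $p$-subgroup of $N$. Suppose that $U$ is a non-cyclic Dedekind group and that all its non-cyclic subgroups are normal in $N$. Then $P$ preserves every $U$-orbit. Moreover, there is $\zeta\in\Sym(X)$ with the following properties:
\begin{itemize}
\item[1)] all the cycles of $\zeta$ have length $p$, and each of them lies in an $M$-orbit;
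\item[2)] $\zeta$ commutes with $U$ and with $P$;
\item[3)] for every $x\in X$, the maps $\pi_{\zeta(x)}$ and $\pi_x$ induce the same permutation of the set of the cycles of $\zeta$, and they agree on the $U$-orbit of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $U$ is normal in $N$. If $O$ is a $P$-orbit, then $U\cap N_O$ is a Sylow $p$-subgroup of $N_O$, so it is transitive on $O$. This proves the first assertion.

We will use the following remark twice. If a Dedekind $p$-group acts regularly on a set, then every permutation of order $p$ that commutes with it is induced by one of its elements. Indeed, such a permutation is the right multiplication by an element of order $p$, and this element is central because it generates a normal subgroup.

Fix a $U$-orbit $\Omega_0$. The stabiliser $U_0$ in $U$ of a point of $\Omega_0$ is normal in $U$, so $U/U_0$ acts regularly on $\Omega_0$. The permutations induced on $\Omega_0$ by $U$ and $P$ generate a $p$-group, in which $M$ induces a non-trivial normal subgroup. This subgroup contains a central element of order $p$, which by the remark is induced by some $\theta\in U$. Put $U_1=U_0\langle\theta\rangle$, and let $Y$ be the set of the cycles of $\theta$ on $\Omega_0$. Then $P$ acts on $Y$, and $U/U_1$ acts regularly on $Y$.

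We claim that $N$ has a normal subgroup $R$, with $U_1\leq R\leq U$, whose action on $Y$ commutes with that of $P$. If $U_1$ is normal in $N$, we take $R=U_1$. Suppose that it is not, so that $|Y|>1$. Choose a central element of order $p$ in the $p$-group induced on $Y$ by $U$ and $P$. By the remark, it gives a subgroup $R$ of $U$ with $|R:U_1|=p$ whose action on $Y$ commutes with that of $P$. It is enough to show that $R$ is not cyclic. Assume that it is, so that $U_1$ consists of the $p$-th powers of the elements of $R$. There are two cases.
\begin{itemize}
\item Some $w\in U\setminus R$ has order $p$. Then $R\times\langle w\rangle$ is non-cyclic, and hence normal in $N$. Its subgroup of $p$-th powers is $U_1$, which is therefore normal in $N$.
\item There is no such $w$. Then $U$ has only one subgroup of order $p$, so $U\cong Q_8$ and $|U_1|\leq2$. Thus $U_1$ is characteristic in $U$, and again it is normal in $N$.
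\end{itemize}
Both cases are impossible, and the claim follows.

For every $U$-orbit $\Omega$ choose $n_\Omega\in N$ with $n_\Omega(\Omega_0)=\Omega$, and put $\theta_\Omega=n_\Omega\theta n_\Omega^{-1}\in R$. Let $\zeta$ act on $\Omega$ as $\theta_\Omega$. Since $N$ normalises $U$, $P$ and $M$, properties 1) and 2) hold. Since $N$ also normalises $R$, the actions of $R$ and $P$ commute on the set of all the cycles of $\zeta$. For $x\in\Omega$ we have $\pi_{\zeta(x)}=\theta_\Omega\pi_x\theta_\Omega^{-1}$. As $\theta_\Omega$ lies in $R$ and commutes with $P$ on $\Omega$, property 3) follows.
\end{proof}

\begin{prop}\label{noncyclic}
Under the hypotheses of Lemma \ref{zeta}, there is a retracting pair.
\end{prop}

\begin{proof}
By Lemma \ref{zeta}, for all $x,z\in X$ there is a function $j_{x,z}\colon\F_p\to\F_p$, with $j_{x,z}(0)=0$, such that
$$\zeta^a(x)\star\zeta^b(z)=\zeta^{\,b+j_{x,z}(a)}(x\star z)\qquad\text{for all }a,b\in\F_p.$$
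If $\Omega$ and $\Omega'$ are $U$-orbits, write $\Omega\to\Omega'$ when $j_{x,z}\neq0$ for some $x\in\Omega$ and $z\in\Omega'$. We have $j_{g(x),g(z)}=j_{x,z}$ for $g\in U$, so in this case every $x\in\Omega$ admits such a $z\in\Omega'$. By property 3), $\Omega\to\Omega$ never holds.

We show that the relation $\to$ is transitive. Suppose that $\Omega\to\Omega'\to\Omega''$, but not $\Omega\to\Omega''$. Choose $x\in\Omega$ and $y\in\Omega'$ with $j_{x,y}\neq0$. Since $x\star y\in\Omega'$ and $\pi_x$ permutes $\Omega''$, we can choose $z\in\Omega''$ with $j_{x\star y,\,x\star z}\neq0$. The cycle set identity for $\zeta^a(x)$ and $\zeta^b(y)$, evaluated at $z$, reads
$$j_{x,z}(a)+j_{x\star y,\,x\star z}\big(b+j_{x,y}(a)\big)=j_{y,z}(b)+j_{y\star x,\,y\star z}\big(a+j_{y,x}(b)\big).$$
The first and the last term vanish, because $x,y\star x\in\Omega$ and $z,y\star z\in\Omega''$. Hence $j_{x\star y,\,x\star z}(b+j_{x,y}(a))$ does not depend on $a$. Since $j_{x,y}$ takes both the value $0$ and a non-zero value, the function $j_{x\star y,\,x\star z}$ is invariant under a non-trivial translation of $\F_p$. So it is constant, and therefore zero, a contradiction.

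Thus $\to$ is a strict partial order on a finite set, and there is an $\Omega$ such that $\Omega\to\Omega'$ holds for no $\Omega'$. For $x\in\Omega$ we obtain $\pi_{\zeta(x)}=\pi_x$, so $x$ and $\zeta(x)$ form a retracting pair.
\end{proof}

\section{Irretractable homogeneous cycle sets}

In this section we show that the hypotheses used above cannot be weakened. We first deal with non-normal subgroups.

\begin{prop}\label{constr1}
Suppose that $N$ has a non-cyclic $p$-subgroup $R$ that is not normal. Then there is an irretractable square-free $N$-homogeneous cycle set of size $p^2|N:R|$.
\end{prop}

\begin{proof}
Choose $n\in N$ with $nRn^{-1}\neq R$, and a non-zero homomorphism $t\colon R\to\F_p$ vanishing on the proper subgroup $R\cap nRn^{-1}$. Since $R$ is not cyclic, there is a homomorphism $d\colon R\to\F_p$ linearly independent of $t$. Put $R_0=\ker d\cap\ker t$ and $X=N/R_0$.

We call the sets $gR/R_0$ \emph{fibres}, and we write $F_x$ for the fibre containing $x$. The rule $gR_0+(d(r),t(r))=grR_0$, for $r\in R$, defines an action of $\F_p^2$ on $X$. It is regular on each fibre and it commutes with $N$.

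Let $x=gR_0$ and $F=hR/R_0$. If $g^{-1}h=rnr'$ with $r,r'\in R$, put $\kappa(F_x,F)=1$ and $\varepsilon(x,F)=-t(r)$. Otherwise, put $\kappa(F_x,F)=\varepsilon(x,F)=0$. By the choice of $t$ these functions are well defined. They are $N$-invariant, and
\begin{equation}\label{eps}
\varepsilon(x+(a,b),F)=\varepsilon(x,F)+b\,\kappa(F_x,F).
\end{equation}
Moreover, for every $x$ there is a fibre $F\neq F_x$ with $\kappa(F_x,F)=1$. Let $j(0)=0$ and $j(a)=1$ for $0\neq a\in\F_p$, and define
$$x\cdot y=\begin{cases}y+(0,j(a))&\text{if }y=x+(a,b),\\ y+(\varepsilon(x,F_y),0)&\text{if }F_y\neq F_x.\end{cases}$$
The maps $\sigma_x$ are bijective, $x\cdot x=x$, and $N$ preserves the operation. We verify \eqref{cyc}.

Suppose first that $y=x+(a,b)$, and put $s=j(a)=j(-a)$. Then $x\cdot y=y+(0,s)$ and $y\cdot x=x+(0,s)$. On $F_x$ we have $\sigma_{x\cdot y}=\sigma_y$ and $\sigma_{y\cdot x}=\sigma_x$, and these two permutations of $F_x$ commute. On any other fibre $F$, by \eqref{eps} both sides of \eqref{cyc} are the translation by
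$$\big(\varepsilon(x,F)+\varepsilon(y,F)+s\,\kappa(F_x,F),\ 0\big).$$

Suppose now that $F_x\neq F_y$. Then $x\cdot y=y+(\alpha,0)$ and $y\cdot x=x+(\beta,0)$, where $\alpha=\varepsilon(x,F_y)$ and $\beta=\varepsilon(y,F_x)$. By \eqref{eps}, $\sigma_{x\cdot y}$ agrees with $\sigma_y$ outside $F_y$, and $\sigma_{y\cdot x}$ agrees with $\sigma_x$ outside $F_x$. On a third fibre, \eqref{cyc} therefore says that two translations commute. On $F_x$, both sides send $z=x+(a,b)$ to $z+(\beta,j(a))$. The fibre $F_y$ is treated symmetrically.

It remains to recover $x$ from $\sigma_x$. The fibre $F_x$ is the only one on which $\sigma_x$ moves some point in the direction $(0,1)$. The fixed points of $\sigma_x$ in $F_x$ are the points $x+(0,b)$. Finally, by \eqref{eps}, these $p$ points act differently on a fibre $F$ with $\kappa(F_x,F)=1$.
\end{proof}

\begin{ex}\label{twelve}
Let $N=\Sym(3)\times\Z/2\Z$ and let $R$ be a Sylow $2$-subgroup. In suitable coordinates, Proposition \ref{constr1} gives the set $\Z/3\Z\times\F_2\times\F_2$ with the operation
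$$(i,a,b)\cdot(k,c,d)=\begin{cases}(k,\,c,\,d+a+c)&\text{if }k=i,\\(k,\,c+b+1,\,d)&\text{if }k=i+1,\\(k,\,c+b,\,d)&\text{if }k=i+2.\end{cases}$$
The maps sending $(i,a,b)$ to $(i+1,a,b)$, to $(i,a+1,b)$ and to $(-i,a,b+1)$ generate a regular group of automorphisms isomorphic to $N$.
\end{ex}

For Sylow subgroups that are not Dedekind we need a preliminary lemma.

\begin{lemma}\label{section}
Every $p$-group that is not Dedekind has a section $U$ whose commutator subgroup $Z$ has order $p$ and which contains a non-central element $r$ of order $p$.
\end{lemma}

\begin{proof}
Let $U$ be a non-Dedekind section of least order. Choose $r,c\in U$ such that $c$ does not normalise $\langle r\rangle$. By minimality, $U=\langle r,c\rangle$ and $\langle r\rangle$ contains no non-trivial normal subgroup of $U$. Let $Z$ be a central subgroup of order $p$. Since $U/Z$ is Dedekind, $\langle r\rangle\times Z$ is normal in $U$. Hence its subgroup of $p$-th powers $\langle r^p\rangle$ is normal too, and so $r^p=1$. Now $rZ$ generates a normal subgroup of order $p$ of $U/Z$, so it is central and $U/Z$ is abelian. As $U$ is not abelian, $Z$ is its commutator subgroup.
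\end{proof}

\begin{prop}\label{constr2}
Let $U$, $Z$ and $r$ be as in Lemma \ref{section}. Choose $c\in U$ not commuting with $r$, and put $c_u=ucu^{-1}$. For $u,v\in U$, let $j(u,v)=0$ if $u\langle r\rangle=v\langle r\rangle$, and $j(u,v)=1$ otherwise.
\begin{itemize}
\item[1)] The operation $u\cdot v=c_u\,v\,r^{j(u,v)}$ makes $U$ an irretractable $U$-homogeneous cycle set.
\item[2)] For every integer $q\geq2$, the operation
$$(u,i)\cdot(v,k)=\begin{cases}(v\,r^{j(u,v)},\,k)&\text{if }i=k,\\(c_u\,v,\,k)&\text{if }i\neq k\end{cases}$$
makes $U\times\Z/q\Z$ an irretractable square-free $(U\times\Z/q\Z)$-homogeneous cycle set.
\end{itemize}
In both cases the group acts on itself by left multiplication.
\end{prop}

\begin{proof}
Since $Z$ is central, we have $c_u=c\,\chi(u)$ for a homomorphism $\chi\colon U\to Z$ with $\chi(r)\neq1$ and $\chi(c_u)=1$. Therefore the elements $c_u$ commute with each other, and
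\begin{equation}\label{cu}
c_{c_uv}=c_v,\qquad c_{vr^s}=c_v\,\chi(r)^s.
\end{equation}
The function $j$ is symmetric. It depends only on the cosets $u\langle r\rangle$ and $v\langle r\rangle$, and $j(gu,gv)=j(u,v)$ for $g\in U$. It follows that in both cases the maps $\sigma_x$ are bijective and the group acts by automorphisms. We also note that, by \eqref{cu},
\begin{equation}\label{sep}
c_u=c_v\ \text{ and }\ u\langle r\rangle=v\langle r\rangle\quad\text{imply}\quad u=v.
\end{equation}

1) By \eqref{cu} we have
$$(u\cdot v)\cdot(u\cdot w)=c_v\,c_u\,\chi(r)^{j(u,v)}\,w\,r^{\,j(u,w)+j(v,w)},$$
which is symmetric in $u$ and $v$. Suppose that $\sigma_u=\sigma_v$. Evaluating at $1$, we obtain $c_v^{-1}c_u\in Z\cap\langle r\rangle=1$. Then $j(u,w)=j(v,w)$ for all $w$, and $u=v$ by \eqref{sep}.

2) Let $x=(u,i)$ and $y=(v,k)$. We call the sets $U\times\{l\}$ \emph{copies}. If $i=k$, both sides of \eqref{cyc} act on the $i$-th copy as $w\mapsto wr^{\,j(u,w)+j(v,w)}$, and on the other copies as the left multiplication by $c_uc_v\chi(r)^{j(u,v)}$. If $i\neq k$, both sides act on the $i$-th copy as $w\mapsto c_vwr^{j(u,w)}$, on the $k$-th copy as $w\mapsto c_uwr^{j(v,w)}$, and on the other copies as the left multiplication by $c_uc_v$. So we have a cycle set, and it is square-free because $j(u,u)=0$.

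The map $\sigma_{(u,i)}$ preserves all the left cosets of $\langle r\rangle$ in the $i$-th copy. In any other copy it moves the coset $\langle r\rangle$, since $c_u$ does not commute with $r$. Hence $\sigma_{(u,i)}$ determines $i$. Its fixed points in the $i$-th copy determine $u\langle r\rangle$, and its action on another copy determines $c_u$. By \eqref{sep}, it determines $u$.
\end{proof}

\section{Classification of the groups}

We can now prove the main result. Its second condition shows that, up to a cyclic factor of coprime order, square-free cycle sets lead to the same class of groups.

\begin{theor}\label{main}
Let $N$ be a finite group and $q$ a prime not dividing $|N|$. The following conditions are equivalent:
\begin{itemize}
\item[1)] every finite $N$-homogeneous cycle set is multipermutation;
\item[2)] every finite square-free $(N\times\Z/q\Z)$-homogeneous cycle set is multipermutation;
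\item[3)] the Sylow subgroups of $N$ are Dedekind groups, and every non-cyclic subgroup of $N$ of prime-power order is normal.
\end{itemize}
\end{theor}

\begin{proof}
Assume 3), and let $X$ be an $N$-homogeneous cycle set with $|X|>1$. We show that $X$ is retractable. This is clear if $\mathcal G(X)=1$. Otherwise, take $p$, $\star$, $P$ and $M$ as in Lemma \ref{reduce}. If the Sylow $p$-subgroups of $N$ are cyclic, then so are those of $N_O^O$, and Proposition \ref{cyclic} applies. If they are not cyclic, Proposition \ref{noncyclic} applies. In both cases there is a retracting pair, so $X$ is retractable. Since $\Ret(X)$ is $N$-homogeneous, 1) follows by induction on $|X|$. The group $N\times\Z/q\Z$ also satisfies 3), so 2) holds as well.

Now assume that 3) fails. If $N$ has a non-cyclic subgroup of prime-power order that is not normal, the cycle set of Proposition \ref{constr1} contradicts 1). Letting $\Z/q\Z$ act trivially on it, we see that it also contradicts 2).

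Otherwise some Sylow subgroup of $N$ is not Dedekind. By Lemma \ref{section}, a subgroup $H$ of $N$ maps onto a group $U$ to which Proposition \ref{constr2} applies. The two cycle sets constructed there are $H$-homogeneous and $(H\times\Z/q\Z)$-homogeneous, respectively. By Lemma \ref{induce}, both 1) and 2) fail.
\end{proof}

\begin{ex}
Condition 3) holds for all the Dedekind groups and for all the Z-groups. It also holds for $\mathrm{Alt}(4)$ and $\mathrm{SL}_2(3)$. It fails for the dihedral groups of order $8$ and $12$, and for every non-abelian $p$-group with $p$ odd.
\end{ex}

\section{The translation-invariant case and other applications}

Following \cite{Ru16}, a cycle set is \emph{translation-invariant} if it is square-free and its underlying set is an abelian group $A$ such that
\begin{equation}\label{ti}
(a+c)\cdot(b+c)=(a\cdot b)+c\qquad\text{for all }a,b,c\in A.
\end{equation}
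The first corollary solves the retraction problem for this class.

\begin{cor}\label{rump}
Every cycle set on a finite abelian group satisfying \eqref{ti} is multipermutation. In particular, every finite translation-invariant cycle set with more than one element is retractable.
\end{cor}

\begin{proof}
By \eqref{ti} the cycle set is $A$-homogeneous, and abelian groups satisfy condition 3) of Theorem \ref{main}.
\end{proof}

Among nilpotent groups, very little can be gained over the abelian ones.

\begin{cor}
Let $N$ be a finite nilpotent group. All the finite $N$-homogeneous cycle sets are multipermutation if and only if $N$ is a Dedekind group.
\end{cor}

\begin{proof}
A nilpotent group is Dedekind exactly when its Sylow subgroups are, so the statement follows from Theorem \ref{main}.
\end{proof}

Example \ref{twelve} shows that Gateva-Ivanova's conjecture fails even for square-free cycle sets with a regular metabelian group of automorphisms. For non-solvable groups there is always a counterexample.

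\begin{cor}
Every finite non-solvable group acts transitively by automorphisms on some irretractable square-free cycle set with more than one element.
\end{cor}

\begin{proof}
Suppose that all the non-cyclic Sylow subgroups of a group $N$ are normal. Their product is a nilpotent normal subgroup whose quotient is a Z-group, so $N$ is solvable. Hence Proposition \ref{constr1} applies to every non-solvable group.
\end{proof}

We end with a result that makes no assumption on the group. It is the analogue, for homogeneous cycle sets, of the theorem of \cite{CO23} on indecomposable ones.

\begin{cor}
Let $X$ be a cycle set with a transitive automorphism group. If $|X|$ is a product of distinct primes, then $X$ is multipermutation.
\end{cor}

\begin{proof}
Let $N$ be the automorphism group of $X$. We may assume that $\mathcal G(X)\neq1$ and apply Lemma \ref{reduce}. The $P$-orbits have a common size, which is a power of $p$ greater than $1$ and divides $|X|$. So this size is $p$, and $N_O^O$ has cyclic Sylow $p$-subgroups. By Proposition \ref{cyclic}, $X$ is retractable. Since $\Ret(X)$ is $N$-homogeneous and its size divides $|X|$, we conclude by induction.
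\end{proof}

\end{document}
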